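# The infinitesimal Carleson property by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Queffélec and Rodríguez-Piazza proved that the pull-back $\mu$ of the weighted area measure $\mathcal A_\alpha$ by an analytic self-map of the disk satisfies $\mu(W(\xi,\varepsilon h))\le C_\alpha\varepsilon^{\alpha+2}\mu(W(\xi,h))$ on small Carleson windows. We give a one-page proof, valid for every $\alpha>-1$, that uses only the Schwarz–Pick lemma and integration by parts.

## 1. Introduction

Let $\mathbb D$ be the unit disk, $\mathbb T$ its boundary, and $\mathcal A$ the normalized area measure. For $\alpha>-1$, $\xi\in\mathbb T$ and $0<h<1$, put
$$
d\mathcal A_\alpha=(\alpha+1)(1-|z|^2)^\alpha\,d\mathcal A,\qquad
W(\xi,h)=\{w\in\mathbb D:\ |w|\ge 1-h,\ |\arg(w\bar\xi)|\le h\}.
$$
We prove the main theorem of Li, Queffélec and Rodríguez-Piazza [6, Theorem 1.1], with their condition "$h$ small enough" made explicit.

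**Theorem 1.** *For every $\alpha>-1$ there is a constant $C_\alpha$ such that*
$$
\mathcal A_\alpha\big(\{\varphi\in W(\xi,\varepsilon h)\}\big)\le C_\alpha\,\varepsilon^{\alpha+2}\,\mathcal A_\alpha\big(\{\varphi\in W(\xi,h)\}\big)
$$
*for every analytic $\varphi:\mathbb D\to\mathbb D$, every $\xi\in\mathbb T$, and all $\varepsilon,h\in(0,1)$ with $h\le|\xi-\varphi(0)|$. In particular, this holds for every $\xi\in\mathbb T$ when $h<1-|\varphi(0)|$.*

### Previous work

Lefèvre, Li, Queffélec and Rodríguez-Piazza proved the Hardy space analogue, formally the case $\alpha=-1$ [3, Theorem 4.19], and then the case $\alpha=0$ [5, Theorem 3.1].

The proof in [6] simplifies that of [5], and is the only earlier proof I know for general $\alpha>-1$. It first derives a global weak-type estimate from Littlewood's subordination principle and the Carleson measure condition for weighted Bergman spaces. It then localizes that estimate to dyadic squares, treating interior and boundary squares separately, and compares averages on squares with values at their centers. It concludes with a Calderón–Zygmund decomposition and a lower bound on a fixed proportion of each stopping square.

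### What is new

The proof below uses none of those steps. It needs no decomposition, covering argument or maximal function, and no prior knowledge that the pull-back measure is a Carleson measure. We write down one function whose integral is zero, and the theorem follows from a pointwise lower bound for that function.

The whole proof is in Section 2. Section 3 is a supplement: a different cutoff in the same argument keeps $C_\alpha$ bounded as $\alpha\downarrow-1$. This also recovers the Hardy space theorem, whose earlier proof was different, as noted in [6].

The passage to half-planes and the exponential change of variable are also used in [6]. Integrating the Laplacian of a composite function is the classical device behind the Hardy–Stein and Stanton formulas. It was used in [4], and later in [1, 2], to compare boundary pull-back measures with the Nevanlinna counting function. No result from these papers is used here.

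The idea is the following. Let $p=\alpha+2$. In the upper half-plane, the function $y^p$ solves $p(p-1)F-y^2\Delta F=0$. By the Schwarz–Pick lemma, $u^p$ is a supersolution whenever $u$ is positive and harmonic. We choose $u$ so that the surplus is of order $\varepsilon^{-p}$ over the small window. Cutting $u^p$ off causes only a bounded error over the large window, and integration by parts compares the two.

## 2. The proof

**Proposition 2.** *For every $\alpha>-1$ there is a constant $C'_\alpha$ with the following property. If $f$ is analytic in $\mathbb D$, $\operatorname{Re}f>0$ and $|f(0)|\ge2$, then*
$$
\mathcal A_\alpha(|f|\le\delta)\le C'_\alpha\,\delta^{\alpha+2}\,\mathcal A_\alpha(|f|\le1)\qquad(0<\delta\le1/8).
$$

**Proof.** Put $p=\alpha+2>1$.

*Step 1: polar coordinates.* Let $a=f(0)$ and $\omega=(f-a)/(f+\bar a)$. Schwarz's lemma gives $|\omega(z)|\le|z|$. Hence
$$
|f(z)|=\left|\frac{a+\bar a\,\omega(z)}{1-\omega(z)}\right|\ge2\,\frac{1-|z|}{1+|z|}>1\qquad\text{for }|z|<1/3 .
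$$
Write $z=e^{ix-y}$ and $G(x+iy)=f(e^{ix-y})$. The function $G$ is analytic for $y>0$ and $2\pi$-periodic in $x$. It has positive real part, and $|G|>1$ for $y>\log3$. So we need only the rectangle $R=(0,2\pi)\times(0,2)$, on which we put $d\nu=y^\alpha\,dx\,dy$. In these coordinates,
$$
d\mathcal A_\alpha=\frac{\alpha+1}{\pi}\,k(y)\,d\nu,\qquad k(y)=e^{-2y}\Big(\frac{1-e^{-2y}}{y}\Big)^{\alpha}. \tag{1}
$$
The function $k$ extends to a positive continuous function on $[0,2]$. It therefore suffices to prove
$$
\nu(|G|\le\delta)\le C\,\delta^{p}\,\nu(|G|\le1) \tag{2}
$$
with $C$ depending only on $p$.

*Step 2: the test function.* Consider the bounded positive harmonic function
$$
u=\operatorname{Re}\frac1{\delta+G}=\frac{\delta+\operatorname{Re}G}{|\delta+G|^2}.
$$
The Schwarz–Pick lemma for half-planes says that $y|G'|\le\operatorname{Re}G$. Since $|\nabla u|=|G'|/|\delta+G|^2$, we get
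$$
y|\nabla u|\le q\,u,\qquad\text{where}\quad q=\frac{\operatorname{Re}G}{\delta+\operatorname{Re}G}<1. \tag{3}
$$
Fix a smooth function $\Phi\ge0$ on $\mathbb R$, depending only on $p$, with $\Phi(t)=0$ for $t\le1$ and $\Phi(t)=t^p$ for $t\ge2$. Put $F=\Phi(u)$ and
$$
L=p(p-1)F-y^2\Delta F=p(p-1)\Phi(u)-\Phi''(u)\,y^2|\nabla u|^2 .
$$

*Step 3: $L$ has integral zero.* Since $u\le1/\delta$, inequality (3) shows that $F$, $y\nabla F$ and $y^2\Delta F$ are bounded. Since $u\le1/|G|$, both $F$ and $L$ vanish where $|G|>1$, in particular near $y=2$.

Let $I(y)=\int_0^{2\pi}F(x+iy)\,dx$. By periodicity, $I''(y)=\int_0^{2\pi}\Delta F\,dx$. Thus
$$
\int_R L\,d\nu=\int_0^2\big(p(p-1)y^{p-2}I-y^pI''\big)\,dy=\Big[\,y^{p-1}\big(pI-yI'\big)\Big]_{0^+}^{2}=0. \tag{4}
$$
The boundary term at $0$ vanishes because $I$ and $yI'$ are bounded and $p>1$.

*Step 4: a pointwise bound for $L$.* Let $M=\max_{1\le t\le2}t^2|\Phi''(t)|$. By (3),
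$$
L\ge-M\quad\text{where }u\le2,\qquad\qquad L\ge p(p-1)(1-q^2)\,u^p\ge0\quad\text{where }u\ge2 .
$$
Where $|G|\le\delta$, we have
$$
q\le\frac12\qquad\text{and}\qquad u\ge\frac{\delta}{(2\delta)^2}=\frac1{4\delta}\ge2. \tag{5}
$$
Where $|G|>1$, we have $L=0$. Therefore, everywhere,
$$
L\ \ge\ \tfrac34\,p(p-1)\,(4\delta)^{-p}\,\mathbf 1_{\{|G|\le\delta\}}\ -\ M\,\mathbf 1_{\{|G|\le1\}} .
$$
Integrating against $\nu$ and using (4) gives (2), with $C=4^{p+1}M/(3p(p-1))$. ∎

**Proof of Theorem 1.** If $\varepsilon>1/32$, the inequality is trivial with constant $32^{\alpha+2}$. Otherwise let $f=2(1-\bar\xi\varphi)/h$, so that $\operatorname{Re}f>0$ and $|f(0)|\ge2$.

A point $w\in W(\xi,\varepsilon h)$ satisfies $|w-\xi|\le(1-|w|)+|\arg(w\bar\xi)|\le2\varepsilon h$. A point $w\in\mathbb D$ with $|w-\xi|\le h/2$ satisfies $|w|\ge1-h$ and $|\arg(w\bar\xi)|\le\arcsin(h/2)\le h$. Hence
$$
\{\varphi\in W(\xi,\varepsilon h)\}\subset\{|f|\le4\varepsilon\},\qquad\{|f|\le1\}\subset\{\varphi\in W(\xi,h)\}. \tag{6}
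$$
Apply Proposition 2 with $\delta=4\varepsilon$. ∎

## 3. Supplement: uniform constants and the Hardy case

This section is not needed for Theorem 1. The constant in (2) contains the factor $1/(p-1)=1/(\alpha+1)$, which comes only from the cutoff and can be removed.

Let $m$ be normalized Lebesgue measure on $\mathbb T$, and let $\varphi^*$ be the radial boundary function of $\varphi$. It exists almost everywhere by Fatou's theorem.

**Theorem 3.** *For $-1<\alpha\le0$, the constants in Theorem 1 and Proposition 2 can be chosen independent of $\alpha$. Moreover, there is an absolute constant $C$ such that, for $\varphi,\xi,\varepsilon,h$ as in Theorem 1,*
$$
m\big(\varphi^*\in\overline{W(\xi,\varepsilon h)}\big)\le C\,\varepsilon\;m\big(\varphi^*\in\overline{W(\xi,h)}\big).
$$

The last inequality is the Hardy space theorem of [3], stated for windows.

**Proof.** Keep the notation of Section 2, with $1<p\le2$. Fix a smooth function $\chi:\mathbb C\to[0,1]$ equal to $1$ for $|w|\le1/4$ and to $0$ for $|w|\ge1/2$. On $\operatorname{Re}w\ge0$, put
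$$
U(w)=\operatorname{Re}\frac1{\delta+w},\qquad V(w)=\operatorname{Re}\frac{1-w}{1+w}=\frac{1-|w|^2}{|1+w|^2},\qquad\Psi=\max(V,0)^3 .
$$
The function $\Psi$ is $C^2$, takes values in $[0,1]$, and vanishes for $|w|\ge1$. Its Laplacian is $24\max(V,0)/|1+w|^4$. This is nonnegative everywhere, and at least $1$ for $|w|\le1/2$, where $V\ge1/3$.

The function
$$
\Delta(\chi U^p)-\chi\,\Delta(U^p)=U^p\Delta\chi+2p\,U^{p-1}\nabla U\cdot\nabla\chi
$$
is supported in $1/4\le|w|\le1/2$, where $U\le4$ and $|\nabla U|\le16$. Its modulus is therefore at most an absolute constant $K$. So $B=\chi U^p-K\Psi$ satisfies
$$
\Delta B\le\chi\,\Delta(U^p)=p(p-1)\,\chi\,U^{p-2}|\nabla U|^2. \tag{7}
$$

Now take $F=B\circ G$, and again put $L=p(p-1)F-y^2\Delta F$. The function $B$ is $C^2$ on the closed right half-plane and vanishes for $|w|\ge1$. Also $y|G'|\le1$ where $|G|\le1$. Hence $F$, $y\nabla F$ and $y^2\Delta F$ are bounded, $F$ vanishes near $y=2$, and (4) still holds. By (7), (3) and (5),
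$$
\frac{L}{p(p-1)}\ \ge\ \chi(G)(1-q^2)u^p-K\Psi(G)\ \ge\ \tfrac34(4\delta)^{-p}\,\mathbf 1_{\{|G|\le\delta\}}-K\,\mathbf 1_{\{|G|\le1\}} .
$$
Integration gives (2) with $C=64K/3$. In (1), $\max k/\min k\le5e^4$ for $-1<\alpha\le0$. Thus Proposition 2 holds in this range with an absolute constant $C'$, and the constant in Theorem 1 is absolute as well.

For the last assertion, let $f=2(1-\bar\xi\varphi)/h$ and $f_r(z)=f(rz)$ for $0<r<1$. The measures $\mathcal A_\alpha$ are rotation-invariant probability measures, and
$$
\mathcal A_\alpha(|z|\le s)=1-(1-s^2)^{\alpha+1}\longrightarrow0\qquad(\alpha\downarrow-1,\ s<1).
$$
So they converge weakly to $m$ on $\overline{\mathbb D}$. In $\overline{\mathbb D}$, the set $\{|f_r|<\delta\}$ is open and the set $\{|f_r|\le1\}$ is closed. Applying Proposition 2 to $f_r$ and letting $\alpha\downarrow-1$ therefore gives
$$
m(|f_r|<\delta)\le C'\delta\;m(|f_r|\le1)\qquad(0<\delta\le1/8).
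$$
Let $r\uparrow1$. Fatou's lemma on the left and its reverse form on the right give
$$
m(|f^*|<\delta)\le C'\delta\,m(|f^*|\le1).
$$
The inclusions (6) also hold for boundary values and closed windows. Taking $\delta=5\varepsilon$ proves the assertion for $\varepsilon\le1/40$. For larger $\varepsilon$ it is trivial with $C=40$. ∎

## References

1. O. El-Fallah and K. Kellay, *Nevanlinna counting function and pull-back measure*, Proc. Amer. Math. Soc. 144 (2016).
2. Y.-X. Gao, Y. Liang and Z.-H. Zhou, *Nevanlinna counting functions and pull-back measures on maximal ideal space of $H^\infty$*, arXiv:2204.11226.
3. P. Lefèvre, D. Li, H. Queffélec and L. Rodríguez-Piazza, *Composition operators on Hardy–Orlicz spaces*, Mem. Amer. Math. Soc. 207 (2010), no. 974; arXiv:math/0610905.
4. P. Lefèvre, D. Li, H. Queffélec and L. Rodríguez-Piazza, *Nevanlinna counting function and Carleson function of analytic maps*, Math. Ann. 351 (2011); arXiv:0904.2496.
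5. P. Lefèvre, D. Li, H. Queffélec and L. Rodríguez-Piazza, *Compact composition operators on Bergman–Orlicz spaces*, Trans. Amer. Math. Soc. 365 (2013); arXiv:0910.5368.
6. D. Li, H. Queffélec and L. Rodríguez-Piazza, *Infinitesimal Carleson property for weighted measures induced by analytic self-maps of the unit disk*, Complex Anal. Oper. Theory 7 (2013); arXiv:1206.1178.
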